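\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\e{{\rm e}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[On norm explosion for the damped Szeg\H{o} equation]{On norm explosion for the damped Szeg\H{o} equation: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard and Grellier proved that, for the cubic Szeg\H{o} equation with a damped zero mode, all Sobolev norms above $H^{\frac12}$ tend to infinity for an open set of initial data. We give a short proof which follows a single eigenvector of a Hankel operator. It requires neither LaSalle's principle nor the spectral theory of the undamped equation, and it also yields a polynomial lower bound on the growth, in an averaged sense.
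\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bourgain \cite{Bo} asked whether the high Sobolev norms of a global solution to a Hamiltonian equation on a compact domain can be unbounded. Large growth over a finite time was obtained in \cite{CKSTT}, and unbounded trajectories are now known for several models; see for instance \cite{HPTV}, \cite{Xu}, \cite{GG17}, \cite{Ch}. One of these models is the cubic Szeg\H{o} equation of \cite{GG10}. This note concerns its damped version, introduced by G\'erard and Grellier in \cite{GG20},
\begin{equation}\label{DS}
i\partial_tu+i\alpha(u|1)=\Pi(|u|^2u)\ ,\qquad \alpha>0\ .
\end{equation}
Here $(f|g)=\int_\T f\overline g\,\frac{dx}{2\pi}$, and $\Pi$ is the orthogonal projector onto the Hardy space $L^2_+$ of functions on $\T$ without negative Fourier modes. We write $\|\cdot\|$ for the $L^2$ norm, and we equip $H^s_+:=H^s\cap L^2_+$ with the norm given by $\|u\|_{H^s}^2=\sum_k(1+k^2)^s|\hat u(k)|^2$.

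The main theorem of \cite{GG20} provides an open subset of $H^{\frac12}_+$ which meets every $H^s_+$, $s>\frac12$, and whose elements in $H^s_+$ generate solutions tending to infinity in $H^s$. We prove it in the following explicit form. For $u\in H^{\frac12}_+$, denote by $\lambda_1(u)\ge\lambda_2(u)\ge\dots\ge0$ the squares of the singular values of the Hankel matrix $(\hat u(j+k+1))_{j,k\ge0}$, repeated according to multiplicity.

\begin{theorem}\label{main}
The set
$$\Omega:=\big\{u\in H^{\frac12}_+\ :\ \|u\|^2<\lambda_1(u)-\lambda_2(u)\big\}$$
is open in $H^{\frac12}_+$ and contains $\e^{ix}+\e^{2ix}$. For every $s>\frac12$, every solution of \eqref{DS} with $u(0)\in\Omega\cap H^s_+$ satisfies
$$\|u(t)\|_{H^s}\longrightarrow+\infty\quad\text{as }t\to+\infty\ .$$
In addition,
\begin{equation}\label{rate}
\int_0^\infty\|u(t)\|_{H^s}^{-\frac{8}{2s-1}}\,dt<\infty\ .
\end{equation}
\end{theorem}

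Estimate \eqref{rate} is a by-product of the proof, and is new as far as we know. It implies that $\|u(t)\|_{H^s}\ge t^{\frac{2s-1}8}$ for $t\ge1$ outside a set of finite measure for $dt/t$. This is a partial answer to the question on the growth rate raised in \cite{GG20}. We do not expect the exponent to be optimal: the rate is $t^{s-\frac12}$ on the six-dimensional manifold studied in the second part of \cite{GG20}, which we do not revisit.

\medskip
We know of two earlier proofs, both by contradiction. In \cite{GG20}, LaSalle's principle and the weak continuity of the flow in $H^{\frac12}_+$ produce a solution of the undamped equation whose mean is zero at all times. Its $L^2$ norm is then computed with the nonlinear Fourier transform of \cite{GG17}, which attaches a Blaschke product to each singular value and describes its evolution. G\'erard, Grellier and He \cite{GGH} treat a larger family of equations. They replace the evolution law of the Blaschke products by an induction on the powers of the Hankel operator, but they still need LaSalle's principle and the Blaschke products themselves.

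Our proof consists in estimating one scalar quantity from above and from below. Let $f$ be a unit eigenvector for the top eigenvalue of the squared Hankel operator, and set
$$X:=(u|f)(f|1)\ .$$
Thus $X$ is the contribution of $f$ to the damped mode $(u|1)$. It oscillates at an isolated frequency, so the damping forces $X(t)\to0$ (Proposition \ref{decay}). On the other hand, if $u\in\Omega$ and $X$ is small, then $f$ is almost an eigenvector of the shift, and this is only possible if $u$ is large in $H^s$ (Proposition \ref{static}). The undamped equation and the limit points of the trajectory play no role.

Several ingredients are borrowed. The idea of comparing the decreasing $L^2$ norm with the conserved singular values is that of \cite{GG20}. The Lax equation is due to G\'erard and Grellier \cite{GG12}, and Xu \cite{Xu} observed that it survives a perturbation of the zero mode; we include a short derivation from the classical expression of the squared Hankel operator as a commutator. Formula \eqref{key} below is the computation behind the induction of \cite{GGH}, carried out on the damped solution with the error term kept. Extracting an isolated frequency by a Fourier multiplier is a standard device, in the spirit of Ingham \cite{In}. Testing a Hankel operator on the shifts of a singular vector goes back to Adamyan, Arov and Krein \cite{AAK}.

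\medskip
Section 2 contains the facts valid for all solutions, and Section 3 completes the proof of Theorem \ref{main}. Section 4 is not needed for that proof. It shows that the more general explosion criterion of \cite{GG20}, and hence the larger open set used there, also follows from Proposition \ref{decay}.

\section{Generalities on the damped flow}

Fix $s>\frac12$, so that $H^s$ is an algebra contained in $L^\infty$. In this section $u\in C^1(\R_+,H^s_+)$ is a solution of \eqref{DS} with initial datum $u_0$, and $b(t):=(u(t)|1)$. We denote by $S$ the multiplication by $\e^{ix}$ on $L^2_+$, and by $T_a:f\mapsto\Pi(af)$ the Toeplitz operator of symbol $a\in L^\infty$.

\subsection{Dissipation}
With $T:=T_{|u|^2}$, the equation reads
\begin{equation}\label{eq}
\partial_tu=-iTu-\alpha b\ .
\end{equation}
Since $T$ is selfadjoint, $\frac d{dt}\|u\|^2=-2\alpha|b|^2$. Therefore
\begin{equation}\label{diss}
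\|u(t)\|\le\|u_0\|\quad\text{for }t\ge0\ ,\qquad b\in L^2(\R_+)\ .
\end{equation}

\subsection{The Hankel operator and its Lax equation}
For $v\in H^{\frac12}_+$, define an antilinear operator on $L^2_+$ by
$$K_vf:=\sum_{k\ge0}(v|S^{k+1}f)\,\e^{ikx}\ .$$
It acts on the conjugated Fourier coefficients of $f$ by the symmetric matrix $(\hat v(j+k+1))_{j,k\ge0}$. Hence $(K_vf|g)=(K_vg|f)$, and the square of its Hilbert--Schmidt norm is $\sum_kk|\hat v(k)|^2$. Consequently $L_v:=K_v^2$ is a linear, nonnegative, trace class operator with eigenvalues $\lambda_j(v)$, and $v\mapsto L_v$ is continuous from $H^{\frac12}_+$ to the operator norm. Moreover,
\begin{equation}\label{form}
(L_vf|f)=\|K_vf\|^2=\sum_{k\ge1}|(v|S^kf)|^2\ .
\end{equation}
If $v$ is bounded, the last sum equals $\|\overline vf\|^2-\|\Pi(\overline vf)\|^2$. Along the solution, writing $L:=L_u$ and $A:=T_u$, we thus have
\begin{equation}\label{comm}
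T=A^*A\ ,\qquad L=A^*A-AA^*\ ,\qquad T1=L1+\overline b\,u\ ,
\end{equation}
where the third identity comes from $A^*1=\overline b$.

\begin{lemma}\label{lax}
We have $\dot L=-i[T,L]$. Hence $L(t)=U(t)L(0)U(t)^*$, where $U$ is the unitary solution of $\dot U=-iTU$, $U(0)=I$. In particular, the $\lambda_j(u(t))$ do not depend on $t$.
\end{lemma}

\begin{proof}
By \eqref{DS}, $i\partial_tu=|u|^2u+\overline g$ for some $g\in H^s_+$. So $i\dot A=A^*A^2+T_g^*$. Since $T_g$ commutes with $A$,
$$[A^*,\dot A]=-i\,(A^{*2}A^2-TAA^*)\ .$$
The derivative of $L=[A^*,A]$ is the sum of this operator and its adjoint. As $A^{*2}A^2$ is selfadjoint, we get $\dot L=i[T,AA^*]=-i[T,L]$. It follows that $U^*LU$ is constant.
\end{proof}

In passing, \eqref{diss} and the conservation of $\Tr L$ bound the $H^{\frac12}$ norm on any forward interval of existence. This is why every datum in $H^s_+$ generates a solution on $\R_+$, by the Brezis--Gallou\"et argument of \cite{GG10}.

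\subsection{Spectral components of the damped mode}

\begin{proposition}\label{decay}
For every $\varphi\in C_c^\infty(\R)$, the function
$$X_\varphi(t):=\big(\varphi(L(t))u(t)\,\big|\,1\big)$$
belongs to $L^2(\R_+)$ and tends to $0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Let $\psi:\R\to\C$ be continuous. By Lemma \ref{lax}, the derivative of $\psi(L)=U\psi(L(0))U^*$ is $-i[T,\psi(L)]$. Together with \eqref{eq}, this gives
$$\frac d{dt}\,\psi(L)u=-iT\psi(L)u-\alpha b\,\psi(L)1\ .$$
Taking the inner product with $1$ and using \eqref{comm}, we obtain
\begin{equation}\label{key}
\frac d{dt}(\psi(L)u|1)=-i(L\psi(L)u|1)-b\,\big[\,i(\psi(L)u|u)+\alpha(\psi(L)1|1)\,\big]\ .
\end{equation}
Apply this to $J(t,\theta):=(\e^{i\theta L(t)}u(t)|1)$, $\theta\in\R$. With $C:=\|u_0\|^2+\alpha$, we find
$$|\partial_tJ+\partial_\theta J|\le C|b(t)|\ ,\qquad J(t,0)=b(t)\ .$$
Integration along the characteristics gives, for $t\ge|\theta|$,
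$$|J(t,\theta)|\le|b(t-\theta)|+C\,\Big|\int_0^\theta|b(t-\tau)|\,d\tau\Big|\ .$$
For $0\le t<|\theta|$ we simply use $|J|\le\|u_0\|$. Hence
$$\|J(\cdot,\theta)\|_{L^2(\R_+)}\le(1+C|\theta|)\,\|b\|_{L^2(\R_+)}+|\theta|^{\frac12}\|u_0\|\ .$$
By Fourier inversion, $X_\varphi(t)=\frac1{2\pi}\int_\R\hat\varphi(\theta)J(t,\theta)\,d\theta$, where $\hat\varphi$ decays rapidly. So $X_\varphi\in L^2(\R_+)$ by Minkowski's inequality. Finally, $X_\varphi$ has a bounded derivative by \eqref{key}, and a square integrable Lipschitz function tends to $0$.
\end{proof}

\section{Exploding trajectories}

\subsection{An inequality for the top eigenvector}
The next statement does not involve the equation.

\begin{proposition}\label{static}
Let $s>\frac12$ and $v\in\Omega\cap H^s_+$. Set $\lambda:=\lambda_1(v)$ and $\gamma:=\lambda_1(v)-\lambda_2(v)$, and let $f$ satisfy $L_vf=\lambda f$, $\|f\|=1$. Then
$$|(v|f)(f|1)|\ge c\,\big(\sqrt\gamma-\|v\|\big)\,\|v\|_{H^s}^{-\frac4{2s-1}}\ ,$$
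where $c>0$ depends only on $s,\lambda,\gamma$.
\end{proposition}

\begin{proof}
Since $\gamma>0$, the eigenvalue $\lambda$ is positive and simple. Write
$$Sf=\mu f+h\ ,\qquad h\perp f\ ,\qquad \delta:=\|h\|\ .$$
Then $|\mu|^2+\delta^2=1$, and $\delta>0$ because $S$ has no eigenvector.

We first bound $(v|f)$ and $(f|1)$ from below in terms of $\delta$. By \eqref{form},
$$\lambda-|(v|Sf)|^2=(L_vSf|Sf)=\lambda|\mu|^2+(L_vh|h)\le\lambda-\gamma\delta^2\ ,$$
so that $|(v|Sf)|\ge\sqrt\gamma\,\delta$. On the one hand, $|(v|Sf)|\le|(v|f)|+\|v\|\delta$. On the other hand, $K_v$ commutes with $L_v$, so $K_vf$ is a multiple of $f$, of norm $\sqrt\lambda$, and $|(v|Sf)|=|(K_vf|1)|=\sqrt\lambda\,|(f|1)|$. We conclude that
\begin{equation}\label{one}
|(v|f)|\ge\big(\sqrt\gamma-\|v\|\big)\,\delta\ ,\qquad|(f|1)|\ge\sqrt{\gamma/\lambda}\;\delta\ .
\end{equation}

Next we bound $\delta$ from below. Let $N\ge0$ be the integer part of $\frac1{2\delta}$. Since $S$ is an isometry, $\|S^Nf-\mu^Nf\|\le N\delta\le\frac12$. The unit vector $S^Nf$ is therefore within distance $\frac12$ of $\C f$, which means $|(S^Nf|f)|^2\ge\frac34$. By \eqref{form} and the Cauchy--Schwarz inequality,
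$$\tfrac34\lambda\le(L_vS^Nf|S^Nf)=\sum_{k>N}|(v|S^kf)|^2\le\sum_{k>N}\sum_{j\ge k}|\hat v(j)|^2\le\sum_{j>N}j|\hat v(j)|^2\ .$$
The last sum is at most $(N+1)^{1-2s}\|v\|_{H^s}^2$, whence
\begin{equation}\label{two}
\tfrac34\lambda\le(2\delta)^{2s-1}\|v\|_{H^s}^2\ .
\end{equation}
The proposition follows from \eqref{one} and \eqref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By the min-max formula, $\lambda_1$ and $\lambda_2$ are continuous on $H^{\frac12}_+$, so $\Omega$ is open. For $v=\e^{ix}+\e^{2ix}$, the Hankel matrix reduces to the block $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, whose square has eigenvalues $\frac{3\pm\sqrt5}2$. Since $\|v\|^2=2<\sqrt5$, this function lies in $\Omega\cap H^s_+$ for every $s$.

Now let $u_0\in\Omega\cap H^s_+$. By Lemma \ref{lax} and \eqref{diss}, $u(t)$ stays in $\Omega$ for $t\ge0$, with the same $\lambda$ and $\gamma$. Choose $\varphi\in C_c^\infty(\R)$ supported in $(\lambda-\gamma,+\infty)$, with $\varphi(\lambda)=1$. Then $\varphi(L(t))$ is the orthogonal projector onto the top eigenvector of $L(t)$, and Proposition \ref{static} gives
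$$|X_\varphi(t)|\ge c\,\big(\sqrt\gamma-\|u_0\|\big)\,\|u(t)\|_{H^s}^{-\frac4{2s-1}}\ ,\qquad t\ge0\ .$$
By Proposition \ref{decay}, the left hand side tends to $0$ and is square integrable. Both conclusions follow.\qed

\section{The general criterion}

For $v\in H^{\frac12}_+$, let $\sigma_1^2>\sigma_2^2>\dots$ be the \emph{distinct} positive eigenvalues of $L_v$, and set $F(v):=\sum_k(-1)^{k-1}\sigma_k^2$. The open set used in \cite{GG20} is the interior of $\{\|v\|^2<F(v)\}$, and the criterion proved there is the following.

\begin{theorem}[G\'erard--Grellier]\label{general}
Let $s>\frac12$ and $u_0\in H^s_+$. Assume that $\|u_0\|^2<F(u_0)$, or that $\|u_0\|^2=F(u_0)$ and $(u_0|1)\ne0$. Then the solution of \eqref{DS} with datum $u_0$ satisfies $\|u(t)\|_{H^s}\to+\infty$ as $t\to+\infty$.
\end{theorem}

To recover it, we combine Proposition \ref{decay} with the compactness argument of \cite{GG20} and with the next lemma. The count of multiplicities in its proof comes from \cite{GG17}, but no Blaschke product is needed.

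\begin{lemma}\label{count}
If $v\in H^{\frac12}_+$ and $(\varphi(L_v)v|1)=0$ for all $\varphi\in C_c^\infty(\R)$, then $\|v\|^2=F(v)$.
\end{lemma}

\begin{proof}
Let $Hf:=K_{Sv}f=(v|f)+SK_vf$. By \eqref{form}, $H^2=L_v+(\cdot|v)v$. By the min-max formula, the eigenvalues $\nu_j$ of $H^2$ and $\lambda_j$ of $L_v$ satisfy
$$\nu_1\ge\lambda_1\ge\nu_2\ge\lambda_2\ge\dots\ ,$$
and $\|v\|^2=\Tr H^2-\Tr L_v$ is the alternating sum of this list. It is therefore enough to show that every positive number $\lambda$ in the list occurs an odd number of times and is an eigenvalue of $L_v$.

Set $E:=\ker(H^2-\lambda)$ and $E':=\ker(L_v-\lambda)$. Clearly $E\cap v^\perp=E'\cap v^\perp$. For $f\in E$ and $g\in E'$,
$$(f|v)(v|g)=(H^2f|g)-(f|L_vg)=0\ ,$$
so at least one of the two spaces is orthogonal to $v$. Suppose both are. Then $E=E'\ne\{0\}$, the operators $H$ and $K_v$ map $E$ onto itself, and $H=SK_v$ on $E$. Thus $S$ preserves the finite dimensional space $E$, which is impossible since $S$ has no eigenvector. So exactly one of the two spaces is orthogonal to $v$, and it is a hyperplane of the other. Hence $\dim E+\dim E'$ is odd.

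Finally, suppose $E'=\{0\}$. Then $E=\C f$ with $(f|v)\ne0$, and $f=(f|v)(\lambda-L_v)^{-1}v$. The assumption gives $(f|1)=0$. But $Hf$ is a multiple of $f$, so $(v|f)=(Hf|1)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
In both cases, the identity $\frac d{dt}\|u\|^2=-2\alpha|b|^2$ shows that $\lim_{t\to+\infty}\|u(t)\|^2<F(u_0)$. Suppose that $u(t_n)$ is bounded in $H^s$ for some sequence $t_n\to+\infty$. After extraction, $u(t_n)\to v$ in $H^{\frac12}_+$, so $L_{u(t_n)}\to L_v$ in norm. By Lemma \ref{lax}, $\lambda_j(v)=\lambda_j(u_0)$ for every $j$, hence $F(v)=F(u_0)$. By Proposition \ref{decay}, $v$ satisfies the assumption of Lemma \ref{count}. Therefore $\lim\|u(t_n)\|^2=\|v\|^2=F(u_0)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamyan, D.~Z. Arov and M.~G. Krein, \emph{Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem}, Math. USSR Sb. 15 (1971), 31--73.

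\bibitem{Bo} J. Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct. Anal., Special Volume, Part I (2000), 32--56.

\bibitem{Ch} X. Chen, \emph{Infinite cascades for the defocusing cubic half-wave equation on the torus}, preprint (2026), arXiv:2609.24930.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{GG10} P. G\'erard and S. Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 761--810.

\bibitem{GG12} P. G\'erard and S. Grellier, \emph{Invariant tori for the cubic Szeg\H{o} equation}, Invent. Math. 187 (2012), 707--754.

\bibitem{GG17} P. G\'erard and S. Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017).

\bibitem{GG20} P. G\'erard and S. Grellier, \emph{On a damped Szeg\H{o} equation (with an appendix in collaboration with Christian Klein)}, SIAM J. Math. Anal. 52 (2020), 4391--4420, arXiv:1912.10933.

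\bibitem{GGH} P. G\'erard, S. Grellier and Z. He, \emph{Turbulent cascades for a family of damped Szeg\H{o} equations}, Nonlinearity 35 (2022), 4820, arXiv:2111.05247.

\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov and N. Visciglia, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi 3 (2015), e4.

\bibitem{In} A.~E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. 41 (1936), 367--379.

\bibitem{Xu} H. Xu, \emph{Large-time blowup for a perturbation of the cubic Szeg\H{o} equation}, Anal. PDE 7 (2014), 717--731.

\end{thebibliography}

\end{document}
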